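\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rationality of Hilbert series without representability]
{Rationality of Hilbert series of PI relatively free $G$-graded
algebras without representability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group and $F$ a field of characteristic zero.
Aljadeff and Kanel-Belov proved that every homogeneous component of
an affine, relatively free, $G$-graded PI algebra over $F$ has a
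rational multivariate Hilbert series. Their proof rests on the
representability theorem and on the solution of the Specht problem
for $G$-graded algebras. We give a short proof which uses neither.
It is an induction on finite dimensional algebras whose common
identities are merely contained in the given $T$-ideal.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert series of an affine (that is, finitely generated)
commutative graded algebra is a rational function. For
noncommutative algebras this may fail, even for algebras of matrices
over a commutative ring (see \cite{BR} and the introduction of
\cite{AB2}). Belov \cite{Belov} proved that it does hold for affine
relatively free PI algebras, a result which has been applied to
cocharacter and codimension sequences \cite{Berele,BereleRegev}.
Aljadeff and Kanel-Belov \cite{AB2} extended it to algebras graded by
an arbitrary finite group. The purpose of this paper is to give a
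simpler proof of their theorem.

Let $F$ be a field of characteristic zero, $G$ a finite group, and
$g_1,\ldots,g_r$ elements of $G$, not necessarily distinct. Let
$R=F\langle x_1,\ldots,x_r\rangle$ be the free algebra, $G$-graded by
$\deg x_i=g_i$. Let $I$ be a $G$-graded $T$-ideal of $R$, namely a
graded ideal which is stable under all graded endomorphisms. We say
that $I$ is \emph{PI} if $R/I$ satisfies an ordinary polynomial
identity.

\begin{remark}
In \cite{AB2} the ordinary identity is imposed only on homogeneous
elements. This is the same condition: clearly so for a multilinear
identity, and in general because a $G$-graded algebra is PI once its
$e$-component is \cite{BC}. Our algebras need not have an identity
element. Adjoining one to $R$ affects only the constant terms of the
series below.
\end{remark}

\begin{theorem}[\cite{AB2}]\label{basic}
If $I$ is PI, then the Hilbert series of $R/I$ is a rational
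function.
\end{theorem}

The full result records the degree in each variable and the degree in
$G$. For $g\in G$ and $\mathbf n=(n_1,\ldots,n_r)\in\mathbb N^r$, let
$c_{g,\mathbf n}$ be the dimension of the subspace of $R/I$ spanned
by the monomials of $G$-degree $g$ which have degree $n_i$ in $x_i$
for each $i$. Write
$\mathbf t^{\mathbf n}=t_1^{n_1}\cdots t_r^{n_r}$.

\begin{theorem}[\cite{AB2}]\label{full}
If $I$ is PI, then for every $g\in G$ the series
$$
H_{g,R/I}(t_1,\ldots,t_r)=\sum_{\mathbf n}c_{g,\mathbf n}\,
\mathbf t^{\mathbf n}
$$
is a rational function. More precisely, it is a polynomial with
integer coefficients divided by a product of factors
$1-\mathbf t^{\mathbf m}$ with $\mathbf m\in\mathbb N^r\setminus\{0\}$.
\end{theorem}

Theorem \ref{basic} and the other versions in \cite{AB2} follow by
summing over $g$, by setting all $t_i$ equal to $t$, or both.

The proof in \cite{AB2} takes a maximal counterexample, which exists
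by the graded Specht property, and identifies it with the ideal of
identities of a basic algebra, by the graded representability
theorem. Both results, as well as the properties of Kemer polynomials
which finish the proof, come from the long paper \cite{AB1}. The
ungraded proofs known to us (\cite{Belov}, \cite{BR}, and the
canonical filtration of Procesi \cite{Procesi}) likewise rest on
Kemer's theory of representability \cite{Kemer}.

That theory starts from a classical fact: $I$ \emph{contains} the
identities of a finite dimensional algebra. The hard work lies in
turning this inclusion into an equality, and our observation is that
rationality does not require it. We keep a finite family of finite
dimensional algebras whose common identities lie in $I$. At each step
we trade one member for finitely many smaller ones, at the cost of
enlarging $I$ by a finite module over a commutative ring of traces.
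When all members are nilpotent we are done. We do not use
representability, the Specht property, the Kemer index of a
$T$-ideal, basic algebras, or the classification of graded simple
algebras.

Several ingredients are borrowed, although we prove them in the form
needed. Absorption of traces by alternating polynomials (Lemma
\ref{traces}) goes back to Razmyslov \cite{Razmyslov}, and its use
for Hilbert series to Belov. Lemma \ref{alternation} condenses
Kemer's two lemmas and the reductions which precede them (see
\cite{Kemer,AKK}). The use there of nonhomogeneous variables, and of
Burnside's theorem in place of a classification, follows Gordienko
\cite{Gordienko} and Karasik \cite{Karasik}. The embedding which
opens the proof of Lemma \ref{quotients} is the usual one for
algebras finite over an affine commutative ring (cf.\ \cite{Beidar}).
What is new, as far as we know, is the direct passage from these
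ingredients to rationality, through Proposition \ref{key} and the
induction in Theorem \ref{induction}.

Theorem \ref{full} is proved in Section \ref{proofs}, which begins
with the classical results that we quote.

\section{Preliminaries and proofs}\label{proofs}

Apart from textbook algebra, the proof uses three theorems.

\begin{theorem}\label{start}
An affine PI algebra $W$ over $F$ satisfies all the ordinary
identities of $M_m(F)$ for some $m$.
\end{theorem}

Indeed, the radical of $W$ is nilpotent, say of index $s$
\cite{Razmyslov,Kemer80,Braun}. By Kaplansky's theorem the quotient
by the radical satisfies the identities of some $M_n(F)$. By Lewin's
theorem \cite{Lewin}, $\id(M_n(F))^s$ is the ideal of identities of a
block triangular subalgebra of $M_{ns}(F)$. See
\cite[Section 3]{AKK}.

\begin{theorem}[Shirshov; see \cite{BR}]\label{shirshov}
For an affine PI algebra $W$ there are a finite set $Y$ of words in
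the generators and an integer $h$ such that $W$ is spanned by the
products $w_1^{m_1}\cdots w_l^{m_l}$ with $w_i\in Y$ and $l\le h$.
\end{theorem}

\begin{theorem}[Graded Wedderburn--Malcev theorem \cite{CM,SVO}]
\label{wedderburn}
Let $B$ be a $G$-graded algebra, finite dimensional over a field of
characteristic zero. Then its radical $J(B)$ is graded, and
$B=S\oplus J(B)$ for a graded semisimple subalgebra $S$.
\end{theorem}

Let $\cF$ be the free $F$-algebra on variables $y_{j,g}$ of degree
$g$, where $j\ge1$ and $g\in G$. From now on a \emph{$T$-ideal} is a
graded ideal of $\cF$ which is stable under graded endomorphisms. We
write $\id_G(B)\subseteq\cF$ for the $T$-ideal of graded identities
of $B$. The coefficients are always in $F$, even if $B$ is an algebra
over a larger field. For a finite family $\cB$ we put
$\id_G(\cB)=\bigcap_{B\in\cB}\id_G(B)$.

We embed $R$ in $\cF$ by $x_i=y_{i,g_i}$ and put
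$\Gamma_R=\Gamma\cap R$ for a $T$-ideal $\Gamma$. This space is
graded by $G\times\mathbb N^r$. It is the image of $\Gamma$ under the
retraction $\cF\to R$ which kills the other variables, so
$(\Gamma+\Gamma')_R=\Gamma_R+\Gamma'_R$.

It is convenient to use the nonhomogeneous variables
$y_j=\sum_g y_{j,g}$. Substituting an arbitrary element $b$ of a
graded algebra for $y_j$ means substituting its $g$-component
$\pi_g(b)$ for $y_{j,g}$, for every $g$. A polynomial
$f(y_1,\ldots,y_n)$ is \emph{multilinear} if each of its monomials
contains exactly one letter $y_{j,g}$ for each $j\le n$. It is
\emph{alternating} in a set of the $y_j$ if it changes sign when two
of them are interchanged. In characteristic zero every $T$-ideal is
generated by multilinear polynomials.

\begin{definition}
By a \emph{finite dimensional algebra} we mean a $G$-graded algebra
$B$ which is finite dimensional over some algebraically closed field
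containing $F$. Its \emph{size} is the pair $(d,k)$, where
$d=\dim B/J(B)$ and $k\ge0$ is least with $J(B)^{k+1}=0$. Sizes are
ordered lexicographically.
\end{definition}

\begin{definition}
A \emph{$(d,k)$-polynomial} is a multilinear polynomial which is
alternating in each of $k+1$ disjoint sets of variables: one
\emph{small} set of cardinality $d$, and $k$ \emph{big} sets of
cardinality $d+1$. When $(d,k)$ is fixed and $\Gamma$ is a $T$-ideal,
$\Gamma^\circ$ denotes the span of all values on $\cF$ of the
$(d,k)$-polynomials which lie in $\Gamma$.
\end{definition}

The $(d,k)$-polynomials in $\Gamma$ are closed under taking
$G$-homogeneous components and under multiplication by a new variable
on either side. Hence $\Gamma^\circ$ is a $T$-ideal contained in
$\Gamma$. Applying the retraction, we see that $\Gamma^\circ_R$ is
spanned by the values of these polynomials on $R$.

Our first lemma says that, up to smaller algebras, a $T$-ideal is
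detected by its $(d,k)$-polynomials.

\begin{lemma}\label{alternation}
Let $B$ be a finite dimensional algebra of size $(d,k)$ with $d\ge1$,
and let $\Gamma$ be a $T$-ideal all of whose $(d,k)$-polynomials are
identities of $B$. Then $\Gamma\cap\id_G(\cB)\subseteq\id_G(B)$ for
some finite family $\cB$ of finite dimensional algebras of smaller
size.
\end{lemma}

\begin{proof}
Let $E$ be the ground field of $B$. Write $B=S\oplus J$ as in Theorem
\ref{wedderburn}, and let $S=S_1\times\cdots\times S_q$ be the
decomposition into minimal graded ideals. The identity element
$\eps_i$ of $S_i$ has degree $e$. Put
$\eps_0=1-\eps_1-\cdots-\eps_q$, where $1$ is formally adjoined to
$B$. Let $\cB$ consist of the algebras
$$
B_i=\Big(\prod_{j\ne i}S_j\Big)\oplus J\quad(1\le i\le q),\qquad
B_0=S+\sum_{j\ge1}\lambda^jJ\ \subseteq\
B\otimes_E E[\lambda]/(\lambda^k),
$$
where $\lambda$ has degree $e$, and $B_0=0$ if $k=0$. All of them
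have size smaller than $(d,k)$. Suppose that a multilinear
$f\in\Gamma\cap\id_G(\cB)$ has a nonzero value $f(b_1,\ldots,b_n)$ on
$B$. We will find a $(d,k)$-polynomial in $\Gamma$ which does not
vanish on $B$.

\emph{Step 1: the arguments of $f$.} Consider an evaluation of $f$
with $m<k$ arguments in $J$ and the others in $S$. Multiplying the
former by $\lambda$ gives an evaluation on $B_0$, whose value is
$\lambda^m$ times the original one. So the original value is zero. By
multilinearity,
\begin{equation}\label{many}
\text{$f$ vanishes on $B$ whenever more than $n-k$ of its arguments
lie in $S$.}
\end{equation}
We may assume that each $b_j$ is homogeneous and lies in some $S_i$
or in some $\eps_{i'}J\eps_i$. By \eqref{many} and $J^{k+1}=0$,
exactly $k$ of them lie in $J$, say $b_1,\ldots,b_k$. Every $S_i$
contains some $b_j$, since $f$ is an identity of $B_i$.

Choose $i_0\in\{0,\ldots,q\}$ with
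$\eps_{i_0}f(b_1,\ldots,b_n)\ne0$. Then
$\eps_{i_0}b_{j_1}\cdots b_{j_n}\ne0$ for some ordering of the $b_j$.
For $i\in\{1,\ldots,q\}\setminus\{i_0\}$, let $b_{c(i)}$ be the first
of the factors $b_{j_1},\ldots,b_{j_n}$ which lies in $B\eps_i$.
Since the product is nonzero, $b_{c(i)}\in(1-\eps_i)B\eps_i$. As
$(1-\eps_i)S\eps_i=0$, we have $c(i)\le k$. The indices $c(i)$ are
distinct.

\emph{Step 2: coordinates on $S$.} The operators
$y\mapsto p\,\pi_g(y)\,p'$, with $p,p'\in S_i$ and $g\in G$, span a
subalgebra of $\operatorname{End}_E(S_i)$. Its invariant subspaces
are graded ideals of $S_i$, so by Burnside's theorem it is all of
$\operatorname{End}_E(S_i)$. Let $s_1,\ldots,s_d$ be a basis of $S$
which is a union of bases of the $S_i$. For each $s_a\in S_i$ we
obtain a sum $\ell_a(y)$ of expressions $p\,\pi_g(y)\,p'$, with
$p,p'\in S_i$, such that
$$
\ell_a(s_a)=\eps_i,\qquad \ell_a(s_{a'})=0\quad\text{for }a'\ne a.
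$$

\emph{Step 3: alternation.} Take new variables $z_c$ ($1\le c\le k$)
and $w_{c,a}$ ($0\le c\le k$, $1\le a\le d$). Put $P_0=\eps_0$ and
$$
P_i=\prod_{c=0}^{k}\ \prod_{a:\,s_a\in S_i}\ell_a(w_{c,a})
\qquad(1\le i\le q).
$$
Put $u_c=(1-\eps_i)z_cP_i$ if $c=c(i)$ for some $i$, and $u_c=z_c$
otherwise. The expression
$$
P_{i_0}\,f(u_1,\ldots,u_k,b_{k+1},\ldots,b_n)
$$
contains each of $P_1,\ldots,P_q$ exactly once. Let $\Psi$ be its
alternation in the set $\{w_{0,1},\ldots,w_{0,d}\}$ and in each of
the $k$ sets $\{z_c,w_{c,1},\ldots,w_{c,d}\}$.

Multiply out the sums in the $\ell_a$, in $\eps_0$ and in the
$1-\eps_i$, and replace each occurrence of an element of $S$ by a
further new variable. Each resulting term comes from $f$ by a
substitution and possibly a left multiplication, so its alternation
is a $(d,k)$-polynomial in $\Gamma$. Thus every value of $\Psi$ on
$B$ is a sum of values of such polynomials, up to sign, and it
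suffices to show that $\Psi$ has a nonzero value.

Evaluate at $z_c=b_c$ and $w_{c,a}=s_a$. Consider a term of the
alternation in which the place of some $z_c$ receives an element
$s_a$. If $c=c(i)$, then $u_c=0$, because $(1-\eps_i)s_a\eps_i=0$ and
$P_i=\eps_iP_i$. Otherwise $u_c=s_a\in S$, and the term vanishes by
\eqref{many}. In the remaining terms only the $s_a$ are permuted, and
by Step 2 some $P_i$ vanishes unless all the permutations are
trivial. In that case $P_i=\eps_i$ and $u_c=b_c$ for all $i$ and $c$.
So the value of $\Psi$ is $\eps_{i_0}f(b_1,\ldots,b_n)\ne0$.
\end{proof}

Next we bring in traces. Fix a finite dimensional algebra $A$ over a
field $E$, with radical $J$ and of size $(d,k)$, $d\ge1$. Let $\cO$
be the polynomial ring over $E$ in indeterminates $\xi_{i,b}$, where
$1\le i\le r$ and $b$ runs over a basis of $A_{g_i}$. Give
$\xi_{i,b}$ the $G$-degree $e$ and the multidegree of $x_i$. The
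generic evaluation
$$
\phi\colon R\longrightarrow \cO\otimes_E A,\qquad
x_i\longmapsto\sum_b\xi_{i,b}\otimes b,
$$
preserves both gradings, and its kernel is $\id_G(A)_R$.

For $u\in\cO\otimes A$ let $\tau(u)\in\cO$ be the trace of left
multiplication by $u$ on $\cO\otimes A/J$, a free $\cO$-module of
rank $d$. By the Cayley--Hamilton theorem and Newton's formulas,
\begin{equation}\label{CH}
u^{d+1}+\sigma_1(u)u^{d}+\cdots+\sigma_d(u)u\ \in\ \cO\otimes J,
\end{equation}
where the $\sigma_j(u)$ are universal polynomials over $\mathbb Q$,
without constant term, in $\tau(u),\ldots,\tau(u^d)$. Let
$C\subseteq\cO$ be the unital $F$-algebra generated by
$\tau(\phi(R))$, and put $D=C\phi(R)$. Note that $\tau(D)\subseteq C$.

\begin{lemma}\label{traces}
\begin{enumerate}
\item The algebra $C$ is generated by the traces of finitely many
words in the $\phi(x_i)$, and $D$ is a finite $C$-module.
\item For every $T$-ideal $\Gamma$, the space $\phi(\Gamma^\circ_R)$
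is a $C$-submodule of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Theorem \ref{shirshov} to $\phi(R)$, and let $C'$ be
generated by the $\tau(w^j)$ with $w\in Y$ and $1\le j\le d$. The
$(k+1)$-st power of the expression \eqref{CH} is zero, so each
$w\in Y$ is integral over $C'$. Hence $C'\phi(R)$ is spanned over
$C'$ by finitely many words. These words span $D$ over $C$, and since
$\tau$ is $C'$-linear their traces generate $C$ over $C'$.

(2) Let $f$ be a $(d,k)$-polynomial. Evaluate it on a basis of $A$
which consists of a basis of $J$ and $d$ further elements. In a
nonzero evaluation each big set receives an element of $J$, and since
$J^{k+1}=0$ the small set receives none. So, as a function of its
small set, $f$ induces an alternating $d$-linear map on the free
module $\cO\otimes A/J$ of rank $d$. For any such map,
$$
\tau(u)\,f(v_1,\ldots,v_d;\ldots)
=\sum_{i=1}^d f(v_1,\ldots,uv_i,\ldots,v_d;\ldots).
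$$
If $f\in\Gamma$, and $u$ and all the arguments lie in $\phi(R)$, then
the right-hand side lies in $\phi(\Gamma^\circ_R)$.
\end{proof}

\begin{lemma}\label{quotients}
Let $M$ be the quotient of $D$ by a $G$-graded ideal which is a
$C$-submodule. Then $\id_G(M)=\id_G(\cB)$ for a finite family $\cB$
of finite dimensional algebras of size at most $(d,k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{traces}(1) and primary decomposition, $M$ embeds in the
product of the algebras
$M\otimes_C(C_{\mathfrak p}/\mathfrak p^mC_{\mathfrak p})$, where
$\mathfrak p$ runs over the associated primes of $M$ and $m$ is
large. By Cohen's theorem \cite[Theorem 28.3]{Matsumura}, each ring
$C_{\mathfrak p}/\mathfrak p^mC_{\mathfrak p}$ has a coefficient
field containing $F$, and we extend scalars to its algebraic closure.
Thus $M$ embeds in a finite product of algebras
$B=M\otimes_C\Lambda$, where $(\Lambda,\mathfrak m)$ is a commutative
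local algebra, finite dimensional over an algebraically closed field
$E'\supseteq F$. Each $B$ is finite dimensional over $E'$ and
satisfies the multilinear identities of $M$. So $\id_G(M)$ is the
intersection of the ideals $\id_G(B)$.

Write $B=S\oplus J(B)$ as in Theorem \ref{wedderburn}. If $\dim S<d$
we keep $B$. If $\dim S\ge d$, we will replace $B$ by a subalgebra of
size at most $(d,k)$ with the same identities.

Let $\overline D$ be the image of $D$ in $\cO\otimes A/J$, and put
$Q=\overline D\otimes_C\Lambda/\mathfrak m$, an algebra over
$\Lambda/\mathfrak m=E'$. Let $U$ be the $\Lambda$-span of the image
of $D\cap(\cO\otimes J)$ in $B$. This is a graded ideal with
$U^{k+1}=0$. The ideal $U+\mathfrak mB$ is nilpotent, so there are
surjections
\begin{equation}\label{onto}
Q\longrightarrow B/(U+\mathfrak mB)\longrightarrow B/J(B)\cong S.
\end{equation}

We claim that $\dim Q\le d$. The trace induces a linear map
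$\tau\colon Q\to E'$. The expression \eqref{CH} vanishes on
$\overline D$, and hence on $Q$, because its full linearization is
$C$-multilinear. If $u$ lies in the kernel of the symmetric form
$\tau(uv)$ on $Q$, then $\tau(u^j)=0$ for $j\ge2$, and \eqref{CH}
applied to $u^2$ shows that $u$ is nilpotent. This kernel is
therefore a nil ideal, and it maps to zero in $S$. So the form has
rank at least $\dim S\ge d$. Choose
$u_1,\ldots,u_d,v_1,\ldots,v_d\in\overline D$ such that
$\Delta=\det(\tau(u_iv_j))\in C$ has nonzero image in $E'$. Then the
$u_i$ form a basis of $\operatorname{Frac}(\cO)\otimes A/J$. The
coordinates $\alpha_i$ of any $u\in\overline D$ in this basis satisfy
$\sum_i\alpha_i\tau(u_iv_j)=\tau(uv_j)\in C$, so Cramer's rule gives
$\Delta u\in\sum_iCu_i$. Hence the $u_i$ span $Q$, as claimed.

It follows that both maps in \eqref{onto} are isomorphisms. Thus
$\dim S=d$ and $B=S+U+\mathfrak mB$. Since $\mathfrak m$ is
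nilpotent, $B=\Lambda(S+U)$. So the graded subalgebra $S\oplus U$ has
the same multilinear identities as $B$, and its size is at most
$(d,k)$.
\end{proof}

The three lemmas combine into the following statement, which takes
the place of both representability and the Specht property.

\begin{proposition}\label{key}
For every $T$-ideal $\Gamma$ there is a finite family $\cB$ of finite
dimensional algebras, of size smaller than that of $A$, such that
$$
\phi\big((\Gamma\cap\id_G(\cB))_R\big)\subseteq\phi(\Gamma^\circ_R).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{traces}(2), $\phi(\Gamma^\circ_R)$ is a graded ideal
and a $C$-submodule of $D$. Put $M=D/\phi(\Gamma^\circ_R)$. This
algebra is spanned over $C$ by the image of $R$, so every
$(d,k)$-polynomial in $\Gamma$ is an identity of $M$. Take the family
given by Lemma \ref{quotients}, and replace each member of size
$(d,k)$ by the smaller algebras given by Lemma \ref{alternation}. The
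resulting family $\cB$ satisfies
$\Gamma\cap\id_G(\cB)\subseteq\id_G(M)$. An identity of $M$ which
lies in $R$ is killed by the graded homomorphism $R\to M$, and this
is the assertion.
\end{proof}

Call a space graded by $G\times\mathbb N^r$ \emph{rational} if the
Hilbert series of each of its $g$-components has the form described
in Theorem \ref{full}. An extension of one rational space by another
is rational. By Lemma \ref{traces}(1), $C$ is generated by finitely
many elements of $G$-degree $e$ which are homogeneous of nonzero
multidegree. So, by the Hilbert--Serre theorem, every subquotient of
the $(G\times\mathbb N^r)$-graded $C$-module $D$ is rational.

\begin{theorem}\label{induction}
Let $\cA$ be a finite family of finite dimensional algebras, and let
$\Gamma$ be a $T$-ideal which contains $\id_G(\cA)_R$. Then
$R/\Gamma_R$ is rational.
\end{theorem}

\begin{proof}
We use induction on the largest size $(d,k)$ which occurs in $\cA$,
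and then on the number of members of that size. If $\cA$ is empty or
$d=0$, then all members are nilpotent and $R/\Gamma_R$ is finite
dimensional.

Otherwise choose $A\in\cA$ of size $(d,k)$, let $\cA_0$ be the rest
of the family, and let $\phi$, $C$, $D$ be attached to $A$ as above.
Since $\ker\phi=\id_G(A)_R$, the hypothesis says:
\begin{equation}\label{detect}
\text{if $f,f'\in\id_G(\cA_0)_R$ and $\phi(f)=\phi(f')$, then
$f-f'\in\Gamma$.}
\end{equation}
We apply Proposition \ref{key} twice. Applied to
$\Gamma_0=\Gamma\cap\id_G(\cA_0)$, it gives a family $\cB_1$. Applied
to $L=\id_G(\cA_0\cup\cB_1)$, it gives a family $\cB_2$. Put
$K=L^\circ$ and $N=\phi((\Gamma_0^\circ)_R)$. Then $K\subseteq L$ and
\begin{equation}\label{twice}
\phi\big((\Gamma\cap L)_R\big)\subseteq N,\qquad
\phi\big(\id_G(\cA_0\cup\cB_1\cup\cB_2)_R\big)\subseteq\phi(K_R).
\end{equation}

By \eqref{detect} and the second inclusion in \eqref{twice}, the
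$T$-ideal $\Gamma+K$ contains $\id_G(\cA_0\cup\cB_1\cup\cB_2)_R$. In
this family $A$ has been replaced by smaller algebras, so
$R/(\Gamma+K)_R$ is rational by induction.

Now let $f\in K_R$. If $f\in\Gamma$, then $\phi(f)\in N$ by the first
inclusion in \eqref{twice}. Conversely, if $\phi(f)\in N$, then
$\phi(f)=\phi(f')$ for some $f'\in(\Gamma_0)_R$, and $f\in\Gamma$ by
\eqref{detect}. Therefore, as graded spaces,
$$
(\Gamma+K)_R/\Gamma_R\ \cong\ K_R/(K_R\cap\Gamma)\ \cong\
\phi(K_R)/\big(\phi(K_R)\cap N\big).
$$
By Lemma \ref{traces}(2), both $\phi(K_R)$ and $N$ are graded
$C$-submodules of $D$. So $(\Gamma+K)_R/\Gamma_R$ is rational, and
hence so is $R/\Gamma_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Put $\Gamma=\id_G(R/I)$. Every graded homomorphism $R\to R/I$ lifts
to a graded endomorphism of $R$, so $\Gamma_R=I$. Choose $m$ as in
Theorem \ref{start} for $W=R/I$. As in \cite[Section 2]{AB1}, let
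$A=M_m(\overline F)\otimes_F FG$, graded by the second factor. For
$f\in R$ of $G$-degree $g$ and matrices $a_1,\ldots,a_r$ we have
$$
f(a_1\otimes g_1,\ldots,a_r\otimes g_r)=f(a_1,\ldots,a_r)\otimes g.
$$
So if $f\in\id_G(A)$, then $f$ is an ordinary identity of $M_m(F)$.
It is then an identity of $R/I$, and so $f\in I$. Thus
$\id_G(A)_R\subseteq\Gamma$, and Theorem \ref{induction} applies with
$\cA=\{A\}$.
\end{proof}

\end{document}
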